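\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bT}{\boldsymbol{T}}
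\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}
\title[A short proof of uniform nondivergence]{A short proof of the uniform nondivergence criterion on arithmetic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=G/\Gamma$ be a noncompact arithmetic quotient of a semisimple group. Han Zhang and Runlin Zhang determined when all orbits of a reductive subgroup $H$ meet one compact subset of $X$. We give a short proof of their theorem, in both its algebraic and its nonalgebraic form. The proof rests on Siegel sets and linear algebra. It uses neither a topological covering theorem nor the nondivergence of unipotent flows.

The same argument gives a criterion for an arbitrary subgroup $H$. This proves their conjecture on nonreductive subgroups and answers their question on nonalgebraic ones.
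\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\bG$ be a connected semisimple $\Q$-group, let $\Gamma$ be an arithmetic lattice in $G=\bG(\R)$, and suppose that $X=G/\Gamma$ is not compact. This article is about the following property of a subgroup $H$ of $G$.

\begin{definition}
The group $H$ acts \emph{uniformly non-divergently} if some compact subset of $X$ meets all $H$-orbits.
\end{definition}

Three methods have been used to establish it.
\begin{itemize}
\item[1.] For semisimple $H$ there is the nondivergence theorem of Dani and Margulis for unipotent flows \cite{DM}. Recurrence of random walks \cite{EM,BQ} extends this to Zariski dense subgroups.
\item[2.] For a maximal $\R$-split torus, Tomanov and Weiss \cite{TW} push points out of the cusp by bounded steps, following an idea of Margulis \cite[Appendix]{TW}. Zhang and Zhang \cite{ZZ1} combined this with the first method to treat a class of reductive groups with small centralizer.
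\item[3.] For smaller tori there are the covering theorems of McMullen \cite{Mc}, Solan \cite{So} and Solan--Tamam \cite{ST}.
\end{itemize}

In \cite{ZZ2}, Zhang and Zhang gave a complete answer for the product of a diagonalizable group and a semisimple group without compact factors. They cover the diagonalizable group by open sets obtained from the work of Daw, Gorodnik, Ullmo and Li \cite{DGUL}. They control the intersections of these sets by the Howe--Moore theorem, the Dani--Margulis theorem and a bounded Bruhat decomposition, and then apply Solan's covering theorem. We know of no other proof.

We show that the second method is enough on its own, once the height function is suitably normalized. None of the tools listed in the previous paragraph is needed.

\subsection{Notations}
Algebraic groups are written in boldface, their real points in ordinary type, and their Lie algebras in Gothic type. A superscript $\circ$ marks an identity component, and $\mathrm{Z}$, $\mathrm{N}$ stand for centralizers (or centers) and normalizers. For a character $\chi$ we put $g(\chi)(a)=\chi(g^{-1}ag)$. A character and its differential are denoted by the same letter. The following data are fixed.
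\begin{itemize}
\item A maximal $\Q$-split torus $\bS$, a maximal $\R$-split torus $\bT\supset\bS$, and a Cartan involution $\tau$ that inverts $\bT$.
\item A minimal parabolic $\Q$-subgroup $\bP_0\supset\bT$, with simple $\Q$-roots $\alpha_1,\dots,\alpha_r$, and the maximal parabolic $\Q$-subgroups $\bP_1,\dots,\bP_r$ containing it. The Lie algebra $\fu_i$ of the unipotent radical of $\bP_i$ is the sum of the root spaces whose root has positive $\alpha_i$-coefficient.
\item A rational vector $p_i\in\bigwedge^{\dim\fu_i}\fg$ representing $\fu_i$. The line through $p_i$ has stabilizer $\bP_i$, which acts on it by the \emph{fundamental weight} $\chi_i$. We let $V_i$ be the span of $Gp_i$ and give it a norm.
\item For $I\subset\{1,\dots,r\}$, the torus $\bS_I=(\bigcap_{j\notin I}\ker\alpha_j)^\circ\subset \bS$, its centralizer $\bL_I$, and the Levi decomposition $\bP_I:=\bigcap_{i\in I}\bP_i=\bL_I\ltimes\bU_I$.
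\end{itemize}
Uniform nondivergence is unchanged if $H$ is conjugated or $\Gamma$ is replaced by a commensurable group. So we assume $\Gamma\subset\bG(\Q)$.

\subsection{Main results}
The first two theorems are the main results of \cite{ZZ2}. In both, $\bM$ is a connected semisimple $\R$-subgroup of $\bG$ without compact factors, and $\bD$ is a maximal $\R$-split torus of $\bZ_{\bG}(\bM)$.

\begin{theorem}[{\cite[Theorem 1.5]{ZZ2}}]\label{thm:alg}
Let $\bA$ be a subtorus of $\bD$ and $\bH=\bA\bM$. These conditions are equivalent.
\begin{itemize}
\item[(i)] $H$ does not act uniformly non-divergently.
\item[(ii)] For some $g\in G$ and some nonempty $I$, the group $g^{-1}\bH g$ lies in $\bP_I$, and the restrictions to it of the characters $\chi_i$, $i\in I$, are linearly dependent over $\Z$.
\item[(iii)] For some $g\in G$, the group $g^{-1}\bH g$ lies in a connected reductive $\Q$-subgroup $\bL$ such that $\bZ_{\bG}(\bL)/\bZ(\bL)$ is not $\Q$-anisotropic.
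\item[(iv)] For some $g\in G$, the group $g^{-1}Hg$ fixes a nonzero rational vector $v$, in a $\Q$-representation of $\bG$, such that $0\in\overline{Gv}$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{ZZ2}}]\label{thm:main}
Suppose that $\bD\subset\bT$. Let $A$ be a Lie subgroup of $D$ with finitely many components, and let $H=AM$. These conditions are equivalent.
\begin{itemize}
\item[(1)] $H$ does not act uniformly non-divergently.
\item[(2)] There are $w\in\mathrm{N}_G(T)$, $w'\in\mathrm{N}_{\mathrm{Z}_G(M)}(D)$ and a nonempty $I$ such that $w^{-1}\bM w\subset\bP_I\cap\tau(\bP_I)$ and the functionals $w'w(\chi_i)$, $i\in I$, are linearly dependent over $\R$ on $\fa$.
\item[(3)] There are nonzero rational vectors $v_1,\dots,v_k$ in normed $\Q$-representations of $\bG$, and elements $g_n\in G$, such that
\[
\min_{1\le i\le k}\norm{hg_nv_i}<1/n\qquad\text{for all $h\in H$ and all $n\ge1$.}
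\]
\end{itemize}
\end{theorem}

\begin{remark}
We have spelled out three conventions that are tacit in \cite{ZZ2}: $v\neq0$ in (iv), and in Theorem \ref{thm:main} the group $\bM$ is connected and $A$ has finitely many components. Without the last one, a lattice $A$ in $T$ would satisfy (2) but not (1). Passing to a cocompact subgroup does not affect uniform nondivergence. So an arbitrary closed $A\subset D$ is also covered, if $\fa$ is read as the span of $\log(A\cap D^\circ)$. The proof will show that one can always take $w'=1$ in (2).
\end{remark}

We derive both theorems from a criterion that assumes nothing about $H$.

\begin{theorem}\label{thm:crit}
For any subgroup $H$ of $G$, these conditions are equivalent.
\begin{itemize}
\item[(a)] $H$ does not act uniformly non-divergently.
\item[(b)] There is $g\in G$ with $\displaystyle\sup_{h\in H}\ \min_{1\le i\le r}\norm{hgp_i}<\infty$.
\item[(c)] $H$ satisfies condition {\rm(3)} of Theorem \ref{thm:main}.
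\end{itemize}
\end{theorem}

The equivalence of (a) and (c) answers \cite[Question 1.10]{ZZ2}. Since $G=G^\circ T$ \cite[14.4]{BT}, the element $g$ in (b) can be taken in $G^\circ$. Hence, for $H,\Gamma\subset G^\circ$, it makes no difference whether one works on $G/\Gamma$ or on $G^\circ/\Gamma$.

Allowing $H$ to have a unipotent radical costs nothing in our argument, and we obtain \cite[Conjecture 1.4]{ZZ2}.

\begin{theorem}\label{thm:conj}
Let $\bH$ be a connected $\R$-subgroup of $\bG$ whose Levi factor is an almost direct product of an $\R$-split torus and a semisimple group without compact factors. Then $H$ fails to act uniformly non-divergently if and only if some $G$-conjugate of $\bH$ lies in a proper $\Q$-quasiparabolic subgroup, that is, fixes a rational highest weight vector in a nontrivial absolutely irreducible $\Q$-representation of $\bG$.
\end{theorem}

The paper \cite{ZZ2} also has a separate result on nonarithmetic lattices in real rank one, which we do not discuss.

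\subsection{Proof of Theorem \ref{thm:alg} assuming Theorems \ref{thm:main} and \ref{thm:crit}}
The order of the implications is that of \cite{ZZ2}, as is the substance of all but the third. The classical results we quote are stated in \S\ref{sec:par}. After a conjugation, $\bD\subset\bT$.

\begin{proof}[(i)$\implies$(ii)]
Take $w,w',I$ from Theorem \ref{thm:main} and put $g=w'w$. Then $g^{-1}\bH g\subset\bP_I$. The characters of $\bA$ form a lattice in $\fa^*$, so the $g(\chi_i)$, $i\in I$, are dependent over $\Z$ on $\bA$. They are all trivial on $\bM$.
\end{proof}

\begin{proof}[(ii)$\implies$(iii)]
Let $\chi=\prod_{i\in I}\chi_i^{c_i}$ be trivial on $g^{-1}\bH g$, with integers $c_i$ not all zero. By Theorem \ref{thm:mostow} we may assume $g^{-1}\bH g\subset\bL_I$. Take $\bL=(\bL_I\cap\ker\chi)^\circ$. The $\Q$-split torus $\bS_I$ centralizes $\bL$. It is not contained in $\bL$, by Lemma \ref{lem:weights}(1).
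\end{proof}

\begin{proof}[(iii)$\implies$(iv)]
Let $\bS''$ be the maximal $\Q$-split torus of $\bZ(\bL)$. By (iii) it is properly contained in a $\Q$-split torus $\bS'$ of $\bZ_{\bG}(\bL)$. The Killing form $B$ is rational and positive definite on the cocharacters of $\bS'$, so there is a nontrivial cocharacter $\beta$ of $\bS'$ orthogonal to $\bS''$. Let $\fg=\bigoplus_j\fg_j$ be the grading by $\beta$. Choose a rational vector $e_j$ representing $\fg_j$ in $\bigwedge^{\dim\fg_j}\fg$, and put $v=\bigotimes_{j>0}e_j^{\otimes j}$. Then $\beta(t)v\to0$ as $t\to0$. The group $\bL$ multiplies $v$ by a $\Q$-character. As $\fg_{-j}$ is dual to $\fg_j$, the differential of this character is
\[
Z\longmapsto\sum_{j>0}j\operatorname{tr}(\operatorname{ad}Z|_{\fg_j})=\tfrac12B(Z,d\beta(1)).
\]
So the character is trivial on $\bS''$, and therefore on $\bL$.
\end{proof}

\begin{proof}[(iv)$\implies$(i)]
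Take $\beta$ from Theorem \ref{thm:kempf}, so that $g^{-1}\bH g\subset\bP(\beta)$. By Theorem \ref{thm:mostow} there is a real point $u$ of $\bP(\beta)$ such that $\beta'=u\beta u^{-1}$ centralizes $g^{-1}Hg$. The vectors contracted to $0$ by $\beta$ form a $\bP(\beta)$-stable subspace, so $\beta'(t)v\to0$ as $t\to 0$. Since $hg\beta'(t)v=g\beta'(t)v$ for all $h\in H$, condition (c) of Theorem \ref{thm:crit} holds.
\end{proof}

\subsection{An example}
Let $\bG=\mathrm{SL}_n$. Condition (b) asks for a full flag of $\R^n$ such that no element of $H$ expands volume by a large factor on all members of the flag at once.

\begin{example}
Let $U$ be the upper unitriangular group, $Z=\operatorname{diag}(z_1,\dots,z_n)$ a matrix of trace zero, and $H=e^{\R Z}U$. Then $H$ acts uniformly non-divergently exactly when the sums $z_1+\dots+z_i$, $1\le i<n$, are all positive or all negative. Indeed, if they are not, then (b) holds with $g=1$. The converse follows from Proposition \ref{prop:lin}, because the $U$-fixed vectors of $V_i$ are the multiples of $p_i$.
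\end{example}

\subsection{Overview of the proof strategy}
We measure a point of $X$ by the shortest lattice vector in $V_1,\dots,V_r$, with the norm of $V_i$ raised to a certain power $1/m_i$. With these exponents, the nearly shortest vectors at a point deep in a cusp all belong to one flag $gp_1,\dots,gp_r$ (Lemma \ref{lem:gap}). An element of $H$ that expands the whole flag therefore moves the point out of the cusp. If an orbit stays deep in the cusp, then at its nearly best point no given element of $H$ can do this. A limit of such flags satisfies (b).

The rest is linear algebra. The unipotent elements of $H$ expand, all at once, the members of the flag that they do not fix. So (b) becomes a statement about $A$ and the remaining members, and it forces a linear relation among their weights.

Several ingredients have earlier sources. The pushing argument is that of Margulis and of \cite{TW,ZZ1}. Heights built from powers of the functions $\norm{gp_i}$ are due to Eskin and Margulis \cite{EM}, and these functions already occur in \cite{DM}. For $\mathrm{SL}_n$ our exponents $m_i$ are proportional to $i(n-i)$, a weighting of the kind used by Benoist and Quint \cite{BQ}. Lemma \ref{lem:gap} is a form of the classical fact that a point far out in a cusp determines a rational parabolic subgroup \cite{Bo1,Ha}. The choice of compatible weights for all $i$ is made in \cite[Corollary 2.2]{ST} by a bounded Bruhat decomposition; we take a limit in $G/P_0$ instead. The easy implications (c)$\implies$(a) and (2)$\implies$(3) use the same ideas as \cite{ZZ2}. Our contribution is the observation that the normalized height reduces the whole problem to (b), where the semisimple and diagonalizable parts of $H$ can be handled one after the other.

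\subsection{Outline of the paper}
Section \ref{sec:prelim} lists the classical facts we need. Section \ref{sec:height} proves Theorem \ref{thm:crit}. Section \ref{sec:lin} analyzes condition (b), and Section \ref{sec:proof} deduces Theorems \ref{thm:main} and \ref{thm:conj}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parabolic subgroups}\label{sec:par}
We use the structure theory in \cite{Bo2} freely. In particular, the maximal $\R$-split tori of an $\R$-group are conjugate under its real points, and $G/P_0$ is compact.

The involution $\tau$ sends each $\Q$-root to its negative, so $\bP_I\cap\tau(\bP_I)=\bL_I$. The subspace $\fu_i^-=\tau(\fu_i)$ is a sum of $\Q$-root spaces, so it is represented by a rational vector $p_i^-$. The Killing form makes $\fu_i^-$ dual to $\fu_i$. Hence, for $i\in I$, the group $\bL_I$ acts on $p_i^-$ by $\chi_i^{-1}$.

Put $\fs^-=\{Y\in\fs:\alpha_j(Y)\le0\text{ for all }j\}$. A Siegel set lies in the product of a compact set and $\exp(\fs^-)$, so reduction theory takes the following form.

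\begin{theorem}[{\cite[Lemme 12.2, Th\'eor\`eme 13.1]{Bo1}}]\label{thm:siegel}
There are a compact set $\Omega\subset G$ and a finite set $F\subset\bG(\Q)$ with $G=\Omega\exp(\fs^-)F\,\Gamma$.
\end{theorem}

The next two results serve only to pass between the different algebraic conditions.

\begin{theorem}[Mostow \cite{Mo}]\label{thm:mostow}
Let $\bP=\bL\ltimes\bU$ be a Levi decomposition over $\R$. Every reductive $\R$-subgroup of $\bP$ is conjugate into $\bL$ by an element of $U$.
\end{theorem}

For a cocharacter $\beta$, let $\bP(\beta)$ be the parabolic subgroup of those $x$ for which $\lim_{t\to0}\beta(t)x\beta(t)^{-1}$ exists. The centralizer of $\beta$ is a Levi factor of it.

\begin{theorem}[{Kempf \cite[Corollary 3.5, Theorem 4.2]{Ke}}]\label{thm:kempf}
Let $v$ be a nonzero rational vector in a $\Q$-representation of $\bG$, with $0\in\overline{Gv}$. There is a $\Q$-cocharacter $\beta$ such that $\beta(t)v\to0$ as $t\to0$ and $\bP(\beta)$ contains the stabilizer of $v$.
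\end{theorem}

\subsection{Fundamental weights}
On $\fs$, the weight $\chi_i$ is the sum of the roots in $\fu_i$, counted with multiplicity. The following facts are standard.

\begin{lemma}\label{lem:weights}
\begin{itemize}
\item[(1)] The $\chi_i$, $i\in I$, restrict to a basis of $\fs_I^*$. In particular $\chi_1,\dots,\chi_r$ is a basis of $\fs^*$.
\item[(2)] There is $\ep\in(0,1)$ such that each $\chi_i-\ep\alpha_i$ is a nonnegative combination of $\chi_1,\dots,\chi_r$.
\item[(3)] $V_i$ is the sum of $\R p_i$ and of $\fs$-weight spaces whose weights have the form $\chi_i-\alpha_i-\sum_jn_j\alpha_j$ with all $n_j\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Give $\fs^*$ the inner product defined by the Killing form. For $j\ne i$, the reflection in $\alpha_j$ permutes the roots in $\fu_i$ and preserves their multiplicities, so $(\chi_i,\alpha_j)=0$. Then $(\chi_i,\chi_i)>0$ gives $(\chi_i,\alpha_i)>0$. Thus the $\chi_i$ are positive multiples of the basis dual to the $\alpha_i$, and (1) follows.

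Since $(\alpha_i,\alpha_j)\le0$ for $j\neq i$, we have $(\chi_i-\ep\alpha_i,\alpha_j)\ge0$ for all $j$ when $\ep$ is small. This is (2).

Finally, $\fg=\fu_i^-\oplus\operatorname{Lie}(P_i)$ and $P_i$ preserves $\R p_i$. By the Poincar\'e--Birkhoff--Witt theorem, $V_i$ is generated from $p_i$ by $\fu_i^-$. This gives (3).
\end{proof}

\section{A height function and the proof of Theorem \ref{thm:crit}}\label{sec:height}

\subsection{The height function}
Let $Y_0\in\fs$ be defined by $\alpha_j(Y_0)=1$ for all $j$, and put
\[
m_i=\chi_i(Y_0)\ge1,\qquad \ell(v)=\norm{v}^{1/m_i}\quad(v\in V_i).
\]
For each $i$ choose a $\Gamma$-stable lattice $\Lambda_i$ of rational vectors in $V_i$ that contains $F^{-1}p_i$. Define a positive function on $X$ by
\[
\delta(g\Gamma)=\min\{\ell(gv):1\le i\le r,\ 0\ne v\in\Lambda_i\}.
\]
For $Y\in\fs^-$ put $\eta(Y)=\min_j\chi_j(Y)/m_j$. Then $m_j\eta(Y)\le\chi_j(Y)\le0$ for all $j$. So $\eta\le0$, and each set $\{Y\in\fs^-:\eta(Y)\ge-n\}$ is compact.

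By Theorem \ref{thm:siegel}, every point of $X$ can be written as $\omega e^Yf\Gamma$ with $\omega\in\Omega$, $Y\in\fs^-$ and $f\in F$. Testing with the vectors $f^{-1}p_i$ gives
\begin{equation}\label{eq:upper}
\delta(\omega e^Yf\Gamma)\le Ce^{\eta(Y)}\le C,\qquad\text{where } C=\max_{i}\max_{\omega\in\Omega}\ell(\omega p_i).
\end{equation}
The next lemma says that only multiples of the $p_i$ can be this short when $\eta(Y)$ is very negative.

\begin{lemma}\label{lem:gap}
There are $c>0$ and $\theta\in(0,1)$ such that the following holds for all $Y\in\fs^-$, $f\in F$, $1\le i\le r$ and $0\ne v\in f\Lambda_i$.
\begin{itemize}
\item[(1)] If $v\in\R p_i$, then $\ell(ge^Yv)\ge c\,e^{\eta(Y)}\ell(gp_i)$ for every $g\in G$.
\item[(2)] If $v\notin\R p_i$, then $\ell(e^Yv)\ge c\,e^{\theta\eta(Y)}$.
\end{itemize}
\end{lemma}

\begin{proof}
There are finitely many lattices $f\Lambda_i$, and the projections to the weight spaces of $\bS$ are defined over $\Q$. So the nonzero weight components of $v$ have norm bounded below by a positive constant. This gives (1), since $e^Yp_i=e^{\chi_i(Y)}p_i$ and $\chi_i(Y)\ge m_i\eta(Y)$.

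In case (2), $v$ has a nonzero component of some weight $\mu=\chi_i-\alpha_i-\sum_jn_j\alpha_j$, by Lemma \ref{lem:weights}(3). So $\norm{e^Yv}$ is at least a constant times $e^{\mu(Y)}$. Now
\[
\mu(Y)\ \ge\ (\chi_i-\ep\alpha_i)(Y)\ \ge\ \eta(Y)\,(\chi_i-\ep\alpha_i)(Y_0)\ =\ (m_i-\ep)\,\eta(Y).
\]
The first inequality holds because $Y\in\fs^-$. The second follows from Lemma \ref{lem:weights}(2), because $\chi_j(Y)\ge\eta(Y)\chi_j(Y_0)$ for every $j$. As $\eta(Y)\le0$, we can take $\theta=1-\ep/\max_im_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}

\begin{proof}[Proof of (a)$\implies$(b)]
For each $n$, the points $\omega e^Yf\Gamma$ with $\eta(Y)\ge-n$ form a compact set, so some $H$-orbit misses them all. Since $\delta$ is bounded, this orbit has a point $x_n$ such that
\[
\delta(hx_n)\le2\delta(x_n)\qquad\text{for all }h\in H.
\]
Write $x_n=\omega_ne^{Y_n}f_n\Gamma$ and $\eta_n=\eta(Y_n)$. Then $\eta_n\to-\infty$. Pass to a subsequence along which $\omega_n$ converges to some $g\in\Omega$.

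Now fix $h\in H$. By the definition of $\delta$ and \eqref{eq:upper}, there are indices $i_n$ and nonzero vectors $v_n\in f_n\Lambda_{i_n}$ with
\begin{equation}\label{eq:short}
\ell(h\omega_ne^{Y_n}v_n)=\delta(hx_n)\le2Ce^{\eta_n}.
\end{equation}
Suppose that $v_n\notin\R p_{i_n}$. As $h\Omega$ is compact, Lemma \ref{lem:gap}(2) bounds the left side below by $c_he^{\theta\eta_n}$, where $c_h>0$ does not depend on $n$. For large $n$ this contradicts \eqref{eq:short}, because $\theta<1$.

So $v_n\in\R p_{i_n}$ for all large $n$. Lemma \ref{lem:gap}(1) and \eqref{eq:short} then give $\ell(h\omega_np_{i_n})\le2C/c$. Letting $n\to\infty$, we get $\min_i\ell(hgp_i)\le2C/c$. This bound does not depend on $h$, so (b) holds.
\end{proof}

\begin{proof}[Proof of (b)$\implies$(c)]
We have $hge^{-tY_0}p_i=e^{-tm_i}hgp_i$. Take $v_i=p_i$ and $g_n=ge^{-t_nY_0}$ with $t_n$ large.
\end{proof}

\begin{proof}[Proof of (c)$\implies$(a)]
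Let $K\subset G$ be compact. Each orbit $\Gamma v_i$ lies in a lattice and avoids $0$, so $\min_i\norm{yv_i}$ has a positive lower bound for $y\in K\Gamma$. Hence $Hg_n$ misses $K\Gamma$ when $n$ is large.
\end{proof}

\section{Some linear algebra lemmas}\label{sec:lin}

In this section $N$ is a subgroup of $G$ generated by unipotent one-parameter subgroups.

\begin{lemma}\label{lem:unip}
Let $v_1,\dots,v_k$ be vectors in real representations of $\bG$, none of them fixed by $N$. There is a map $u:\R\to N$ such that $\norm{u(t)v_j}\to\infty$ as $t\to\infty$, for every $j$.
\end{lemma}

\begin{proof}
Choose a unipotent one-parameter subgroup $u_j$ of $N$ that moves $v_j$, and put $\Phi(s)=u_1(s_1)\cdots u_k(s_k)$ for $s\in\R^k$. Each map $s\mapsto\Phi(s)v_j-v_j$ is polynomial, and is not identically zero on the $j$-th axis. Pick a point $s$ at which none of them vanishes, and let $u(t)=\Phi(ts)$. Then $u(t)v_j$ is a polynomial in $t$ with different values at $0$ and $1$.
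\end{proof}

\begin{proposition}\label{prop:lin}
Let $\fa$ be a subspace of the Lie algebra of an $\R$-split torus of $\bG$, such that $\exp\fa$ normalizes $N$. Suppose that a subgroup $H\supset(\exp\fa)N$ does not act uniformly non-divergently. Then there are $g\in G$ and a nonempty $I\subset\{1,\dots,r\}$ such that
\begin{itemize}
\item[(1)] for each $i\in I$, the vector $gp_i$ is fixed by $N$ and is a weight vector of $\fa$, say of weight $\lambda_i$;
\item[(2)] $\sum_{i\in I}c_i\lambda_i=0$ for some real numbers $c_i>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Theorem \ref{thm:crit} gives $g_0\in G$ and $R>0$ such that the vectors $v_i=g_0p_i$ satisfy $\min_i\norm{hv_i}\le R$ for all $h\in H$. Let $J$ be the set of $i$ for which $N$ fixes $v_i$. Apply Lemma \ref{lem:unip} to the other $v_i$. Taking $h=e^Zu(t)$, with $Z$ fixed and $t$ large, shows that $J$ is nonempty and
\begin{equation}\label{eq:torus}
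\min_{j\in J}\norm{e^Zv_j}\le R\qquad\text{for all }Z\in\fa.
\end{equation}

Choose $Z_0\in\fa$ at which distinct weights of $\fa$ on $\bigoplus_i V_i$ take distinct values. For $j\in J$, let $\lambda_j$ be the weight occurring in $v_j$ that is largest at $Z_0$, and let $v_j'$ be the corresponding component. The line through $e^{tZ_0}v_j$ tends to $\R v_j'$ as $t\to\infty$. Let $gP_0$ be a limit point of $e^{tZ_0}g_0P_0$, as $t\to\infty$, in the compact space $G/P_0$. Since $P_0$ preserves every line $\R p_j$, we get $\R gp_j=\R v_j'$ for all $j\in J$. The space of $N$-fixed vectors is stable under $\exp\fa$, so it contains $v_j'$. This proves (1) for every index in $J$.

Finally, $e^{\lambda_j(Z)}v_j'$ is a weight component of $e^Zv_j$. So \eqref{eq:torus} shows that $\min_{j\in J}\lambda_j$ is bounded above on $\fa$. The subspace $\{(\lambda_j(Z))_{j\in J}:Z\in\fa\}$ of $\R^J$ therefore misses the open positive orthant. By separation of convex sets, it is orthogonal to a nonzero vector $(c_j)$ with all $c_j\ge0$. Take $I=\{j:c_j>0\}$.
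\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:conj}}\label{sec:proof}

The equivalence of (1) and (3) in Theorem \ref{thm:main} is part of Theorem \ref{thm:crit}. Two implications remain.

\begin{proof}[Proof of $(1)\implies(2)$]
Since $\bM$ has no compact factors, $M^\circ$ is generated by unipotent one-parameter subgroups. Let $\bH_1$ be the Zariski closure of $A^\circ M^\circ$. It is the product of $\bM$ and a subtorus of $\bD$, so it is reductive. Proposition \ref{prop:lin}, with $N=M^\circ$, gives $g$ and $I$ such that
\begin{equation}\label{eq:dep}
g^{-1}\bH_1g\subset\bP_I,\quad\text{and the $g(\chi_i)$, $i\in I$, are dependent on $\fa$.}
\end{equation}
Property \eqref{eq:dep} is preserved when $g$ is multiplied on the right by an element of $P_I$, or on the left by an element of $\mathrm{Z}_G(H_1)$. We make three such changes.

First, by Theorem \ref{thm:mostow}, a right multiplication arranges that $g^{-1}\bH_1g\subset\bL_I$. Then $g\bS_Ig^{-1}$ is an $\R$-split torus of $\bZ_{\bG}(\bH_1)$.

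Second, $\bD\subset\bZ_{\bG}(\bH_1)\subset\bZ_{\bG}(\bM)$, so $\bD$ is a maximal $\R$-split torus of $\bZ_{\bG}(\bH_1)$. A left multiplication therefore arranges that $g\bS_Ig^{-1}\subset\bD\subset\bT$. It does not change $g^{-1}\bH_1g$.

Third, $g^{-1}\bT g$ now centralizes $\bS_I$, so both $g^{-1}\bT g$ and $\bT$ are maximal $\R$-split tori of $\bL_I$. After a right multiplication by an element of $L_I$, the element $g$ normalizes $\bT$.

We still have $g^{-1}\bM g\subset\bL_I=\bP_I\cap\tau(\bP_I)$. So (2) holds with $w=g$ and $w'=1$.
\end{proof}

\begin{proof}[Proof of $(2)\implies(3)$]
Put $g=w'w$. Then $g^{-1}Mg=w^{-1}Mw\subset L_I$ and $g^{-1}Ag\subset T\subset L_I$. After shrinking $I$, we have $\sum_{i\in I}c_i\,g(\chi_i)=0$ on $\fa$ with all $c_i\ne0$. The homomorphism
\[
H\to\R,\qquad h\mapsto\sum_{i\in I}c_i\log|\chi_i(g^{-1}hg)|
\]
vanishes on $A^\circ M$, which has finite index in $H$. So it vanishes on $H$.

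Let $v_i=p_i$ if $c_i>0$, and $v_i=p_i^-$ if $c_i<0$. For each $h\in H$, some term of the sum above is nonpositive, and for that index $\norm{hgv_i}\le\norm{gv_i}$. By Lemma \ref{lem:weights}(1) there is $Y\in\fs$ with $c_i\chi_i(Y)<0$ for all $i\in I$. Then $e^Y$ multiplies each $v_i$ by a scalar in $(0,1)$. So (3) holds with $g_n=ge^{t_nY}$ and $t_n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Write $\bH=\bA\bM\ltimes\bU$, where $\bA$ is the split torus, $\bM$ the semisimple part and $\bU$ the unipotent radical. Suppose that $H$ does not act uniformly non-divergently, and apply Proposition \ref{prop:lin} with $N=M^\circ U$. The $\lambda_i$ lie in the character lattice of $\bA$, so the $c_i$ can be chosen to be positive integers. Put $v=\bigotimes_{i\in I}p_i^{\otimes c_i}$. Then $gv$ is fixed by $A^\circ N$, and hence by its Zariski closure $\bH$. The group $\bP_0$ acts on the rational vector $v$ by the nontrivial character $\prod_i\chi_i^{c_i}$. So $v$ generates a nontrivial absolutely irreducible $\Q$-representation, in which it is a highest weight vector.

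Conversely, let $g^{-1}\bH g$ fix such a vector $v$. The stabilizer of the line through $v$ is a parabolic $\Q$-subgroup, and it acts on this line by a nontrivial character. So there is $b\in G$ with $bv=tv$ and $0<t<1$. Then $hgb^nv=t^ngv$ for all $h\in H$, and condition (c) of Theorem \ref{thm:crit} holds.
\end{proof}

\end{document}
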